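\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\intt}{\operatorname{int}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\LE}{\mathcal{L}_E}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title[Unavoidable streak artifacts]{Streak Artifacts of Arbitrary Reconstruction Methods for Incomplete X-ray CT Data}
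\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Filtered backprojection (FBP) from incomplete X-ray CT data creates streaks along lines at the edge of the data set. We prove that no change of algorithm removes them without giving up stability or agreement with the data. Let the boundary of the data set be smooth at a line. Every method, linear or not, that reproduces the measurements and is H\"older stable in some pair of Sobolev norms creates a streak along that whole line, for a generic object with singularities normal to it. For linear methods a much weaker fit to the data already forces a streak. We also determine the best possible strength of the streak. A method that loses $k$ derivatives in stability can make it smoother by at most $\kappa k$ derivatives, where $\kappa$ is an explicit function of a cross-ratio, and this constant is optimal. In particular, a consistent method that loses no derivatives has streaks as strong as those of FBP. For linear methods the same law holds when the object is a disk. Finally, for an arbitrary data set, we give a stable method that alters the data near the boundary, recovers every singularity normal to an interior line exactly, and adds no artifacts.
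\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

In many uses of computed tomography (CT), some of the lines through the object cannot be measured. The range of angles may be restricted, the detector may be too narrow, or metal may block the beam. Filtered backprojection (FBP) treats the missing values as zero, and the resulting images contain streaks.

It is natural to blame the zeros. A standard response is to keep the measurements and fill the gap more carefully, by interpolation \cite{Kal}, by reflection \cite{Ohn}, by variational inpainting, or with a neural network (see \cite{Tov} and the survey in \cite{AKOP}). This raises a basic question. Is there any stable way to fill the gap that creates no streaks? If not, how weak can the streaks be made? This article answers both questions in the continuous model.

\subsection{Related research in the mathematical literature}

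Quinto \cite{Q93} identified the singularities that incomplete data make visible. The streaks of limited-angle FBP were located by Katsevich \cite{Kat} and by Frikel and Quinto \cite{FQ}, and their Sobolev strength was estimated by Nguyen \cite{Ng}. Our starting point is the article of Borg, Frikel, J{\o}rgensen and Quinto \cite{BFJQ}, which treats FBP for arbitrary data sets. It separates object-independent artifacts, which come from the shape of the boundary of the data set, from object-dependent streaks, which come from singularities of the object. It also recalls that a smooth cutoff removes both kinds \cite{KLM}, at the cost of changing the measured values.

The artifact theorems in these works concern operators of FBP type, as does the recent analysis of beam hardening in \cite{WK}. The propagation of wavefront sets through a particular network architecture is studied in \cite{AKOP}. General trade-offs between accuracy and stability, caused by the kernel of the measurement map, are proved in \cite{GAHA}; they do not address the location or order of artifacts. We know of no earlier lower bound for streaks that applies to all algorithms.

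Our main tool is quantitative analytic continuation. The use of harmonic measure for this purpose is classical, and it appears in tomography in \cite{DNCK}. Sharp power laws for the extrapolation of one analytic function are proved in \cite{DT,GH}. What we need is a sharp bilinear estimate of this kind, Lemma \ref{lem:half}.

\subsection{Basic mathematical setup and our results}

We regard a reconstruction method as a map that turns the measured data into a full sinogram, which is then inverted. No linearity or other structure is assumed. Let $L_0$ be a line at a smooth point of the boundary of the data set, and consider objects whose singularities are normal to $L_0$ and lie in a segment $I\subset L_0$.

Theorem \ref{thm:main} shows that a stable method that agrees with the data puts a streak on all of $L_0\setminus I$, for a generic such object. Theorem \ref{thm:law} gives the optimal strength of this streak on a second segment $J\subset L_0$, at distance $d>0$ from $I$. If the method loses $k$ derivatives, then the supremum of the number of derivatives by which the streak can be smoother than the object is
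\[
\kappa k,\qquad
\kappa=\frac{\pi}{\arcsin\sqrt{\dfrac{|I|\,|J|}{(|I|+d)(|J|+d)}}}-1 .
\]
Theorem \ref{thm:disk} proves the same law for linear methods and characteristic functions of disks. Theorem \ref{thm:reduction} shows that all artifacts can be avoided, with no loss of interior singularities, once agreement with the data is relaxed near the boundary.

\subsection{Organization of the article}

Section \ref{sect:basis} fixes notation and defines the class of methods. Section \ref{sect:results} states the main theorem, and Section \ref{sect:examples} applies it to familiar methods. The strength of the streaks is the subject of Section \ref{sect:strength}, and their removal is the subject of Section \ref{sect:reduction}. Section \ref{sect:disc} discusses the scope of the results. All proofs are in the appendix.

\section{Mathematical basis}\label{sect:basis}

\subsection{Notation}

Let $D$ be the closed unit disk and $Y=S^1\times\rr$. For $(\theta,p)\in Y$, let $L(\theta,p)=\{x: x\cdot\theta=p\}$ and let $Rf(\theta,p)$ be the integral of $f$ over this line. All functions on $Y$ are symmetric under $(\theta,p)\mapsto(-\theta,-p)$, so they are functions on the manifold of lines. A formula given near one point is understood to be copied near the opposite point. The FBP operator is $\Bc=(4\pi)^{-1}R^*\Lambda$, where $\Lambda=|D_p|$. It satisfies $\Bc Rf=f$ for compactly supported $f$.

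Fix $s\ge0$. \emph{Objects} are the elements of $H^s(D)$, the space of real $f\in H^s(\rr^2)$ supported in $D$. The map $R:H^s(D)\to H^{s+1/2}(Y)$ is bounded. As in \cite{BFJQ}, a \emph{data set} is a nonempty, symmetric, proper subset $A\subset Y$ that is the closure of its interior. The \emph{data} $R_Af$ are the restriction of $Rf$ to $\intt(A)$. For $a\in\rr$ we put
\[
\norm{g}_{H^a(A)}=\inf\{\norm{G}_{H^a(Y)}: G=g\text{ on }\intt(A)\}.
\]

\subsection{Wavefront sets}

We write $\WF(f)$ for the wavefront set, and $\WF_b(f)$ for the set of covectors at which $f$ is not microlocally in $H^b$. For real distributions these sets are invariant under change of sign of the covector. An \emph{artifact} is a singularity of the reconstruction that is not a singularity of the object.

We use the standard calculus of pseudodifferential and Fourier integral operators \cite{Ho}, and the following known facts; see \cite[Theorem 3.1]{Q93} and \cite[Appendix A]{BFJQ}.

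\begin{proposition}\label{prop:corr}
The transform $R$ is an elliptic Fourier integral operator of order $-1/2$, associated with the canonical transformation
\begin{equation}\label{corr}
(x,\omega\theta)\longmapsto\bigl((\theta,x\cdot\theta),\ \omega(dp-x\cdot\theta^\perp d\theta)\bigr),\qquad\omega\ne0 .
\end{equation}
This is a bijection onto the covectors of the manifold of lines that are not multiples of $d\theta$. Away from $d\theta$, the operator $\Bc$ is an elliptic Fourier integral operator of order $1/2$, associated with the inverse map. Singularities along $d\theta$ do not contribute to $\WF(\Bc F)$. In particular, for compactly supported $F$, a covector lies in $\WF_b(\Bc F)$ if and only if its image under \eqref{corr} lies in $\WF_{b+1/2}(F)$.
\end{proposition}

\subsection{Reconstruction methods}

\begin{definition}\label{def:method}
A \emph{method} is a map $E$ that assigns to each $g=R_Af$, $f\in H^s(D)$, a real distribution $Eg$ on $Y$, supported in a fixed compact set. The \emph{reconstruction} is $\LE f=\Bc ER_Af$.
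\begin{itemize}
\item $E$ is \emph{stable} if there are $\sigma\le s+1/2$, $k\ge0$ and $0<\alpha\le1$ such that $E$ takes values in $H^{\sigma-k}(Y)$ and
\begin{equation}\label{stable}
\norm{Eg-Eg'}_{H^{\sigma-k}(Y)}\le C\norm{g-g'}_{H^\sigma(A)}^{\alpha}
\end{equation}
whenever the two objects lie in a bounded subset of $H^s(D)$. The constant may depend on that subset. If $\alpha=1$, we say that $E$ \emph{loses $k$ derivatives}.
\item $E$ \emph{fits the data to order $r$} if $Eg-g\in H^{s+1/2+r}(A)$ for every object.
\item $E$ is \emph{consistent} if it fits the data to every order.
\end{itemize}
\end{definition}

Every method with $Eg=g$ on $\intt(A)$ is consistent. Extension by zero, which gives FBP, loses no derivatives (take $\sigma=0$). An algorithm that directly returns an image $u$ in a fixed bounded region is included by putting $Eg=Ru$.

\section{Main results}\label{sect:results}

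Throughout, $\ell_0=(\theta_0,p_0)$ is a point near which $\bd(A)$ is a smooth curve, and we assume that $L_0=L(\theta_0,p_0)$ meets $\intt(D)$. Nothing more is assumed about $A$. At most one point of $L_0$ corresponds under \eqref{corr} to the conormal of $\bd(A)$. It is the point $x_b=p_0\theta_0+p'(\theta_0)\theta_0^\perp$ of \cite{BFJQ}, where $p=p(\theta)$ describes the boundary, and it is absent when the boundary is vertical.

A \emph{segment} will mean a compact segment of $L_0$, of positive length, that does not contain $x_b$. For $S\subset L_0$ let $\Nc_S=\{(x,\omega\theta_0):x\in S,\ \omega\ne0\}$. Fix a segment $I\subset\intt(D)$, as short as one likes, and put
\[
X_I=\{f\in H^s(D):\WF(f)\subset\Nc_I\}.
\]
This is a Fr\'echet space. Its seminorms are $\norm{f}_{H^s}$ and $\norm{Qf}_{H^N}$, where $Q$ is a pseudodifferential operator with compactly supported kernel and microsupport disjoint from $\Nc_I$; countably many of them suffice. \emph{Generic} means outside a meager set.

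\begin{theorem}[Streaks are unavoidable]\label{thm:main}
\leavevmode
\begin{enumerate}[label=\Alph*.]
\item Let $E$ be a stable and consistent method. Then, for generic $f\in X_I$,
\[
\Nc_{L_0\setminus I}\subset\WF(\LE f).
\]
\item Let $E$ be a linear method that loses finitely many derivatives and fits the data to some order $r>0$. Then, for generic $f\in X_I$,
\[
\Nc_{(L_0\cap D)\setminus I}\subset\WF(\LE f).
\]
\end{enumerate}
\end{theorem}

All these singularities are artifacts, since $f$ is smooth off $I$. So no method is at once stable, consistent and free of artifacts. Part B says more for linear methods: it is enough that the residual be smoother than the sinogram by any positive amount. Theorem \ref{thm:reduction} will show that part B fails for $r=0$.

The reason behind the theorem is the following. At a fixed high frequency, a sinogram without a streak is essentially band-limited across $\bd(A)$. Its values in a thin layer outside $A$ are therefore forced by analytic continuation from the data, and this continuation is unstable.

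\section{Illustrations of the theoretical results}\label{sect:examples}

\subsection{Limited-angle tomography}

Here the data determine the object, so the exact inverse is consistent and has no artifacts. It is not stable, in agreement with Theorem \ref{thm:main}.

Consider instead a reflection of high order. Let $t$ be the angular distance from the boundary, with data in $t>0$. The wave $e^{i\tau(p+\xi t)}$ is continued to $t<0$ as $\sum_jc_je^{i\tau(p-j\xi t)}$, with the $c_j$ chosen to match many derivatives. Away from the poles, the Fourier transform in $t$ at frequency $\tau x$ is a constant multiple of
\[
\frac{e^{i\tau p}}{\tau}\Bigl(\frac1{x-\xi}-\sum_j\frac{c_j}{x+j\xi}\Bigr).
\]
The variable $x$ is a coordinate along the streak. Matching derivatives improves the decay in $x$, but the order in $\tau$ is the same as for extension by zero.

\subsection{Region-of-interest tomography}

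Let $A=\{|p|\le\rho\}$ with $\rho<1$. Seeley's extension \cite{See} in the variable $p$ is consistent, loses no derivatives, and maps smooth data to smooth sinograms. It therefore removes the object-independent ring that FBP creates for smooth objects. By Theorem \ref{thm:main}, neither this extension nor any other stable one removes the object-dependent streaks.

\subsection{Inpainting}

Linear interpolation across a metal trace with smooth edges is bounded from $H^1(A)$ to $L^2$, so it is stable when $s\ge1/2$. The extension of least $H^\sigma$ norm, cut off for large $|p|$, loses no derivatives. If a trained network fills the gap, is H\"older continuous from $L^2$ to $L^2$, and leaves the measured values in place, it also defines a stable consistent method. Theorem \ref{thm:main} applies in each case.

\section{Strength of added artifacts}\label{sect:strength}

Let $J$ be a segment at distance $d>0$ from $I$. Define $m\in(0,1/2)$ and $\kappa=\kappa(I,J)>1$ by
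\begin{equation}\label{kappa}
\sin^2(\pi m)=\frac{|I|\,|J|}{(|I|+d)(|J|+d)},\qquad\kappa=\frac{1-m}{m}.
\end{equation}
The first fraction is a cross-ratio of the four endpoints. For example, $\kappa=5$ when $|I|=|J|=d$, and $\kappa\to1$ as $d\to0$.

\begin{theorem}[The optimal strength]\label{thm:law}
\leavevmode
\begin{enumerate}[label=\Alph*.]
\item Let $E$ be a method, linear or not, that loses $k$ derivatives and fits the data to some order $r>\kappa k$. Then, for generic $f\in X_I$,
\[
\WF_{s+\gamma}(\LE f)\cap\Nc_J\ne\emptyset\qquad\text{for every }\gamma>\kappa k .
\]
\item Let $0<\gamma<\kappa k$. There is a linear method that loses $k$ derivatives, satisfies $Eg=g$ on $\intt(A)$, and has
\[
\WF_{s+\gamma}(\LE f)\cap\Nc_J=\emptyset
\]
for every object whose singularities normal to $L_0$ lie in $I$. Extension by zero has this property with $k=\gamma=0$.
\end{enumerate}
\end{theorem}

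When $k=0$, part A applies to all short segments $J$ at once. So, among consistent methods that lose no derivatives, FBP is already optimal in Sobolev scale at every point of the streak.

For linear methods the obstruction is present for the simplest objects. Let $s<1/2$, so that the characteristic function $\one_\Omega$ of a disk $\Omega\subset D$ is an object. Disks are parametrized by center and radius. Suppose that the disks of some radius $\rho_0$ that touch $L_0$ at the points of $I$, from one fixed side, lie in $\intt(D)$. Let $\Oc$ be a neighborhood of this family, consisting of disks in $\intt(D)$. We say that reconstructions are \emph{bounded in $H^b$ on $J$} if they become bounded in $H^b$ after applying some operator of order zero that is elliptic on $\Nc_J$.

\begin{theorem}[Disks]\label{thm:disk}
Let $E$ be linear, lose $k$ derivatives, and satisfy $Eg=g$ on $\intt(A)$.
\begin{enumerate}[label=\Alph*.]
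\item If $\gamma>\kappa k$, then the reconstructions $\LE\one_\Omega$, $\Omega\in\Oc$, are not bounded in $H^{1+\gamma}$ on $J$.
\item Let $k=0$ and let $\Oc$ be small. Each $\Omega\in\Oc$ is tangent to a unique line $L_\Omega$ near $L_0$ that belongs to $\bd(A)$. For generic $\Omega\in\Oc$, every nonzero covector normal to $L_\Omega$ lies in $\WF_{1+\gamma}(\LE\one_\Omega)$ for every $\gamma>0$.
\item If $\gamma<\kappa k$, there is such a method whose reconstructions are bounded in $H^{1+\gamma}$ on $J$, for $\Oc$ small.
\end{enumerate}
\end{theorem}

The exponent $1$ is the order of the FBP streak from a curved edge, which is half a derivative smoother than the edge itself \cite{Ng}.

\section{Artifact reduction}\label{sect:reduction}

A fixed smooth cutoff \cite[Theorem 6.1]{BFJQ} avoids artifacts but damps the singularities in its transition zone. The damping disappears if the zone shrinks as the frequency grows. A related idea underlies the use of visible curvelets in limited-angle tomography \cite{Fr}. The next theorem needs no regularity of $\bd(A)$.

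\begin{theorem}\label{thm:reduction}
For every data set $A$ there is a linear method that loses no derivatives, fits the data to order $0$, and has the following properties for every object $f$.
\begin{enumerate}[label=\Alph*.]
\item $\WF(\LE f)\subset\WF(f)$.
\item $\LE f-f$ is smooth normal to $L(\theta,p)$ for every $(\theta,p)\in\intt(A)$.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{thm:main}\,B, this shows that $r=0$ is exactly the best order of fit for a linear method that loses finitely many derivatives and has no artifacts.

\section{Discussion}\label{sect:disc}

\subsection{Observations}

The lower bounds for nonlinear methods concern generic objects. They do not prevent a nonlinear method from being exact on a small class, such as piecewise constant images with few edges. They show that such a method, if stable and consistent, has streaks elsewhere.

The optimal method in Theorem \ref{thm:law}\,B depends on $I$ and $J$. We have not determined the best performance of a single method for all pairs of segments at once. Our lower bounds also need a smooth piece of boundary, however short. We make no claim about boundaries that are nowhere smooth, or about discretized algorithms.

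\subsection{Generalizations}

Lemmas \ref{lem:half} and \ref{lem:test} are statements about extension from a half-plane and do not involve $R$. In Theorems \ref{thm:main} and \ref{thm:law}, the transform enters only through its inversion formula and Proposition \ref{prop:corr}. We therefore expect the same results for other formally determined transforms that satisfy the Bolker condition, but we do not prove them here.

\appendix
\section{Proofs}

\subsection{Building blocks}

We begin in one dimension, with the unitary Fourier transform and $\norm{\cdot}$ the $L^2$ norm. Let $\PW_I$ be the space of $u\in L^2(\rr)$ with $\supp\hat u\subset I$, and let $P_I$ be the orthogonal projection onto it. Put $u_\pm=\one_{\{\pm t>0\}}u$. Then $\hat u_\mp$, the Fourier transform of $u_\mp$, lies in the Hardy space $H^2(\cc_\pm)$.

For $I=[c_1,c_2]$ let
\[
w_I(z)=\frac1{\pi i}\log\frac{z-c_2}{z-c_1},\qquad z\notin I,\qquad w_I(\infty)=0 .
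\]
In $\cc_+$, the function $\omega_I=\re w_I$ is the harmonic measure of $I$. In $\cc_-$ we have $\re w_I<0$. For $W\in H^2(\cc_+)$ and $z\in\cc_+$, the two-constants inequality reads
\begin{equation}\label{two}
|W(z)|\le C_z\norm{W}_{L^2(I)}^{\omega_I(z)}\norm{W}^{1-\omega_I(z)} .
\end{equation}
It follows by evaluating $e^{\beta w_I}W$ at $z$, with $e^\beta=\norm W/\norm{W}_{L^2(I)}$. The reflected statement holds in $\cc_-$.

We also use a form of the Hahn--Banach theorem. If a linear functional on a subspace of $L^2$ satisfies $|\phi(u)|\le M\norm{u_\pm}+M'\norm u$, then there is $h\in L^2(\rr_\pm)$ with
\begin{equation}\label{HB}
\norm h\le M,\qquad|\phi(u)-\ip uh|\le M'\norm u .
\end{equation}

\begin{lemma}\label{lem:half}
Let $I,J\subset\rr$ be disjoint compact intervals, and define $m,\kappa$ by \eqref{kappa}.
\begin{enumerate}[label=\Alph*.]
\item For $u\in\PW_I$ and $v\in\PW_J$,
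\[
|\ip{u_+}{v}|\le C\bigl(\norm{u_+}\norm{v_-}\bigr)^{1-m}\bigl(\norm u\norm v\bigr)^m .
\]
\item Fix $\eta>0$ and $z\in\cc_+$. For all small $\delta>0$ there are unit vectors $u\in\PW_I$, $v\in\PW_J$ with
\[
\norm{u_+},\norm{v_-}\le\delta,\qquad|\ip{u_+}v|\ge\delta^{2-2m+\eta},\qquad|\hat u_-(z)|\ge\delta^{1-\omega_I(z)+\eta}.
\]
\item Fix $0<\kappa'<\kappa$. For every $M\ge1$ there is a linear map $K:L^2(\rr_+)\to L^2(\rr_-)$ with $\norm K\le CM$ and
\[
\norm{P_J(u_++Ku_+)}\le CM^{-\kappa'}\norm u,\qquad u\in\PW_I .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The group $SL_2(\rr)$ acts unitarily on Fourier transforms by $\hat u(\nu)\mapsto(c\nu+d)^{-1}\hat u\bigl(\frac{a\nu+b}{c\nu+d}\bigr)$. This action preserves both Hardy spaces. Cross-ratios and harmonic measure are also invariant. So we may assume that $I=[c_1,c_2]$ and $J=-I$, with $0<c_1<c_2$. Then $\omega_I(iy)$, $y>0$, has its maximum at $y=\sqrt{c_1c_2}$. The sine of the angle subtended by $I$ there is $(c_2-c_1)/(c_2+c_1)$, so the maximum equals $m$.

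For $u\in\PW_I$ let
\[
U(z)=\frac1{2\pi i}\int_I\frac{\hat u(\xi)}{\xi-z}\,d\xi,\qquad\Phi(u)^2=\int_\rr|U(iy)|^2dy .
\]
Then $U=\hat u_-$ in $\cc_+$ and $U=-\hat u_+$ in $\cc_-$. For $v\in\PW_J$ put $\tilde v(t)=v(-t)$, so that $\tilde v\in\PW_I$, and let $\tilde V$ be its Cauchy transform. Since $\int_\rr(\xi-iy)^{-1}(\xi'+iy)^{-1}dy=2\pi/(\xi+\xi')$,
\begin{equation}\label{factor}
\ip{u_+}v=-\int_JU\,\overline{\hat v}\,d\nu=i\int_\rr U(iy)\overline{\tilde V(iy)}\,dy .
\end{equation}

\emph{Part A.} The Fej\'er--Riesz inequality states that $\int_0^\infty|W(\pm iy)|^2dy\le\frac12\norm W^2$ for $W\in H^2(\cc_\pm)$. Apply it to $U$ in $\cc_-$, and to $e^{-\beta w_I}U$ in $\cc_+$ with $\beta\ge0$. As $\hat u_-=-\hat u_+$ off $I$, we obtain
\[
\Phi(u)^2\le Ce^{2\beta m}\bigl(\norm{u_+}^2+e^{-2\beta}\norm u^2\bigr).
\]
The choice $e^\beta=\norm u/\norm{u_+}$ gives $\Phi(u)\le C\norm{u_+}^{1-m}\norm u^m$. Use the same bound for $\tilde v$, and apply the Cauchy--Schwarz inequality in \eqref{factor}.

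\emph{Part B.} For large $\beta$ let $U=e^{\beta w_I}-1$. This function is bounded, holomorphic off $I$, and zero at infinity. So it is the Cauchy transform of its jump $\hat u$, and $|\hat u|=e^\beta-e^{-\beta}$ on $I$. In $\cc_-$ we have $|U|\le\beta|w_I|$, whence $\norm{u_+}\le C\beta$. In $\cc_+$ we have $|U|\ge e^{\beta\omega_I}-1$. Integration over $|y-\sqrt{c_1c_2}|\le\beta^{-1/2}$ gives $\Phi(u)^2\ge c\beta^{-1/2}e^{2m\beta}$. Now normalize $u$, put $v(t)=u(-t)$, and take $e^{-\beta}=\delta^{1+\eta/3}$. By \eqref{factor}, $|\ip{u_+}v|=\Phi(u)^2$, and all three estimates follow.

\emph{Part C.} Let $S$ be the positive operator on $\PW_I$ with $\norm{Su}=\norm{u_+}$. It is injective, because band-limited functions are analytic. Let $\Theta_i$, $i\ge0$, be its spectral projections for $(2^{-i-1},2^{-i}]$. Define $\Theta_j'$ on $\PW_J$ in the same way from $\norm{v_-}$. By part A,
\[
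|\ip{(\Theta_iu)_+}{\Theta'_jv}|\le C2^{-(i+j)(1-m)}\norm{\Theta_iu}\norm{\Theta'_jv}.
\]
Also $\norm{\Theta_iu}\le2^{i+1}\norm{u_+}$ and $\norm{\Theta_j'v}\le2^{j+1}\norm{v_-}$. Let $b_n(u,v)$ be the sum of the terms $\ip{(\Theta_iu)_+}{\Theta'_jv}$ with $i+j\le n$. Then
\[
|b_n(u,v)|\le C(n+1)2^{nm}\norm{u_+}\norm{v_-},\qquad
|\ip{u_+}v-b_n(u,v)|\le C(n+1)2^{-n(1-m)}\norm u\norm v .
\]
By the first bound, there is $K$ of norm at most $C(n+1)2^{nm}$ with $\ip{Ku_+}{v}=-b_n(u,v)$. Choose $m'>m$ with $(1-m')/m'=\kappa'$, and choose $n$ with $2^{nm'}$ comparable to $M$.
\end{proof}

We now pass to the space of lines. Choose coordinates $(y,t)$ centered at $\ell_0$ in which $A=\{t\ge0\}$, and let $(\tau,\nu)$ be the dual variables. Pairings in this chart use $dy\,dt$. Under \eqref{corr}, the ratio $\nu/\tau$ is a projective coordinate on $L_0$, with its pole at $x_b$. Segments therefore become compact intervals, which we denote by the same letters. The number $\kappa$ does not change. The set $\Nc_I$ corresponds to $\pm\Gamma_I$, where $\Gamma_I$ is the cone $\{\tau>0,\ \nu/\tau\in I\}$ over $\ell_0$.

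Fix $0<\eps<1/2$. Let $\la$ be large and put $T=\la^\eps$. A quantity is \emph{negligible} if it is $O(\la^{-N})$ for every $N$. For functions this refers to every $C^N$ norm on compact sets. All estimates are uniform over $\norm u,\norm v\le1$.

Suppose that $\vartheta'\in C_c^\infty(\rr)$, and that $S,S'\subset\rr$ are closed sets at positive distance. Then
\begin{equation}\label{slow}
\norm{P_{S'}\,\vartheta(\cdot/T)\,P_S}\ \text{ is negligible},
\end{equation}
because $\hat\vartheta$ decays rapidly away from the origin.

Choose $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$, and put $\zeta_T=\zeta(\cdot/T)$. Define
\[
e_\la(y)=\frac{(\la/T)^{1/2}}{\norm\zeta}\,e^{i\la y}\zeta_T(\la y),\qquad
\Sigma h(y,t)=e_\la(y)\,\la^{1/2}h(\la t),\qquad G_u=\Sigma(\zeta_Tu).
\]
The map $\Sigma$ is an isometry in $L^2$. Since $\hat e_\la$ is concentrated near $\tau=\la$,
\begin{equation}\label{Sigma}
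\norm{\Sigma h}_{H^a}\le C\la^a\norm h_{H^n}\qquad\text{for }|a|\le n .
\end{equation}
Let $u\in\PW_I$. Then $G_u$ is supported within $O(T/\la)$ of $\ell_0$. Its Fourier transform is negligible when $(\tau,\nu)/\la$ is outside a fixed neighborhood of $\{1\}\times I$. Hence $QG_u$ is negligible for every pseudodifferential operator $Q$ whose microsupport misses $\Gamma_I$.

\begin{lemma}\label{lem:lift}
Let $I$ be a finite union of segments in $\intt(D)$. Let $\chi\in C_c^\infty(\intt D)$ equal $1$ near $I$, and for $u\in\PW_I$ put $f_u=\chi\Bc G_u$. Then $Rf_u-G_u$ is negligible and $\norm{f_u}_{H^s}\le C\la^{s+1/2}$. The real and imaginary parts of $\la^{-s-1/2-\eps}f_u$ tend to zero in $X_I$.
\end{lemma}

\begin{proof}
Let $P$ be a pseudodifferential operator, with kernel compactly supported in the chart, that is microlocally the identity near $\Gamma_I$. Choose its microsupport so small that it corresponds to points $x$ in the interior of $\{\chi=1\}$. Then $G_u-PG_u$ is negligible. The norm bound and the convergence follow from \eqref{Sigma}, since $\chi\Bc P$ is a Fourier integral operator of order $1/2$ that takes $\Gamma_I$ into $\Nc_I$.

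For any distribution $G$ put $G'=R\chi\Bc PG-PG$. Then $\Bc G'=(\chi-1)\Bc PG$ is smooth. By Proposition \ref{prop:corr}, $G'$ can be singular only along $d\theta$. Neither of its two terms is singular there, so $G'$ is smooth. By the closed graph theorem, $R\chi\Bc P-P$ is a smoothing operator. By \eqref{Sigma} with $a$ very negative, it maps $G_u$ to a negligible function.
\end{proof}

\begin{lemma}\label{lem:test}
Let $u,v$ have norms at most $1$ and spectra in a fixed compact set. Suppose that $\norm{u_+}\le\delta_1$ and $\norm{v_-}\le\delta_2$, where $\la^{-N_0}\le\delta_i\le1$ for some fixed $N_0$. Let $G$ be $G_u$ or $2\re G_u$, and fix $a,b\in\rr$. Then
\begin{equation}\label{smalldata}
\norm G_{H^a(A)}\le C\la^{a+\eps}\delta_1 ,
\end{equation}
and every $F\in H^a(Y)$ satisfies
\begin{equation}\label{test}
\Bigl|\ip F{G_v}-\int_0^\infty\zeta_T^2u\bar v\,dt\Bigr|
\le C\la^\eps\delta_2\bigl(\la^{-a}\norm F_{H^a}+\delta_1\bigr)+C\la^{-b}\norm{F-G}_{H^b(A)} .
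\end{equation}
If $u\in\PW_I$ and $v\in\PW_J$ with $I\cap J=\emptyset$, the integral may be replaced by $\ip{u_+}v$.
\end{lemma}

\begin{proof}
Fix an integer $n\ge|a|,|b|$. Every Sobolev norm of $u$ is bounded. Interpolate on the half-line between $L^2$ and $H^N$, with $N$ large. This gives $\norm u_{H^n(\rr_+)}\le C\la^\eps\delta_1$, and in the same way $\norm v_{H^n(\rr_-)}\le C\la^\eps\delta_2$.

By reflection of order $n$, we obtain functions $u^\sharp$ and $v^\flat$, supported in $[-T,T]$, with
\[
u^\sharp=\zeta_Tu\ \text{ on }\rr_+,\qquad v^\flat=\zeta_Tv\ \text{ on }\rr_-,\qquad
\norm{u^\sharp}_{H^n}\le C\la^\eps\delta_1,\qquad\norm{v^\flat}_{H^n}\le C\la^\eps\delta_2 .
\]
Since $G_u=\Sigma u^\sharp$ on $\intt(A)$, the bound \eqref{smalldata} follows from \eqref{Sigma}.

Write $G_v=\Sigma v^\flat+\psi$. Then $\psi\in H^n$ is supported in $\{t\ge0\}$, so it is an $H^n$ limit of test functions in $\intt(A)$. Also $\norm\psi_{H^{-b}}\le C\la^{-b}$. We have
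\[
\ip F{G_v}=\ip F{\Sigma v^\flat}+\ip{F-G}\psi+\ip G\psi .
\]
The first term is at most $C\la^{\eps-a}\delta_2\norm F_{H^a}$. The second is at most $C\la^{-b}\norm{F-G}_{H^b(A)}$. For the third,
\[
\ip{G_u}\psi=\int_0^\infty\zeta_Tu\,\overline{(\zeta_Tv-v^\flat)}\,dt=\int_0^\infty\zeta_T^2u\bar v\,dt+O(\la^\eps\delta_1\delta_2),
\]
and $\ip{\overline{G_u}}\psi$ is negligible because $\int e_\la^2\,dy$ is. This proves \eqref{test}. The last assertion follows from \eqref{slow} with $\vartheta=\one_{\rr_+}(1-\zeta^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and of Theorem \ref{thm:law}\,A}

Let $E$ be stable and fit the data to order $r$. For a segment $J$ disjoint from $I$, put
\[
Z(J,\gamma)=\{f\in X_I:\WF_{s+\gamma}(\LE f)\cap\Nc_J=\emptyset\}.
\]
We will show that these sets are meager in the relevant cases.

\emph{Step 1: uniform bounds.} Suppose that $Z(J,\gamma)$ is not meager. Choose operators $Q_n$ of order zero, with compactly supported kernels, that are microlocally the identity near $\pm\Gamma_J$ and whose microsupports shrink to $\pm\Gamma_J$. By Proposition \ref{prop:corr}, $Z(J,\gamma)$ is covered by the sets
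\begin{equation}\label{Baire}
\bigl\{f\in X_I:\ \norm{Q_nER_Af}_{H^{s+1/2+\gamma}}+\norm{ER_Af-R_Af}_{H^{s+1/2+r}(A)}\le n'\bigr\},\qquad n,n'\in\mathbb N .
\end{equation}
They are closed, since $f\mapsto ER_Af$ is continuous into $H^{\sigma-k}$ and the norms are lower semicontinuous. So one of them has an interior point $f_0$. Write $Q$ for the corresponding $Q_n$.

\emph{Step 2: a one-dimensional inequality.} Assume also that $\gamma\le r$. Take $u\in\PW_I$, $v\in\PW_J$ and $\delta_1,\delta_2$ as in Lemma \ref{lem:test}. Put
\[
c=\la^{-s-1/2-\eps},\qquad f_1=f_0+2c\re f_u,\qquad F=c^{-1}(ER_Af_1-ER_Af_0),\qquad G=2\re G_u .
\]
By Lemma \ref{lem:lift}, $f_1$ lies in the same set \eqref{Baire} as $f_0$ when $\la$ is large. Hence, with $b=s+1/2+\gamma$,
\[
\norm{QF}_{H^b}+\norm{F-G}_{H^b(A)}\le Cc^{-1}.
\]
By \eqref{stable} and \eqref{smalldata}, $\norm F_{H^{\sigma-k}}\le Cc^{-1}(c\la^{\sigma+\eps}\delta_1)^\alpha$. Equivalently,
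\[
\la^{k-\sigma}\norm F_{H^{\sigma-k}}\le C\la^{k'+\eps}\delta_1^\alpha,\qquad k'=k+(1-\alpha)(s+\tfrac12-\sigma).
\]
Since $(1-Q^*)G_v$ is negligible, \eqref{Sigma} gives $|\ip F{G_v}|\le C\la^{\eps-\gamma}$. Now \eqref{test}, with $a=\sigma-k$, yields
\begin{equation}\label{key}
|\ip{u_+}v|\le C\la^{k'+2\eps}\delta_1^\alpha\delta_2+C\la^{\eps-\gamma}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:law}\,A]
Here $\alpha=1$ and $k'=k$. Let $\kappa k<\gamma\le r$. We can then choose $\mu$ with
\[
\frac k{2m}<\mu<\frac\gamma{2-2m}.
\]
Take $u,v$ from Lemma \ref{lem:half}\,B with $\delta=\la^{-\mu}$. If $Z(J,\gamma)$ were not meager, \eqref{key} would give
\[
\la^{-\mu(2-2m+\eta)}\le C\la^{k+2\eps-2\mu}+C\la^{\eps-\gamma}.
\]
For small $\eps$ and $\eta$ this fails as $\la\to\infty$. So $Z(J,\gamma)$ is meager. Take the union over a sequence $\gamma\downarrow\kappa k$.
\end{proof}

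\begin{proof}[Proof of Theorem \ref{thm:main}\,A]
Fix $J$. We claim that $Z(J,\gamma)$ is meager for large $\gamma$. If it is not, \eqref{key} holds, since we may take $r=\gamma$. Choose $z\in\cc_+$ with $1-\omega_I(z)<\alpha/8$. Take $u$ from Lemma \ref{lem:half}\,B with $\eta=\alpha/8$ and $\delta=\la^{-2(k'+1)/\alpha}$. Neither $z$ nor $\delta$ depends on $\gamma$.

For a unit vector $v\in\PW_J$, use \eqref{key} with $\delta_1=\delta$ and $\delta_2=\max(\norm{v_-},\la^{-\gamma})$. Since $\ip uv=0$, we get
\[
|\ip v{u_-}|\le C\delta^{\alpha/2}\norm{v_-}+C\la^{1-\gamma}\norm v,\qquad v\in\PW_J .
\]
By \eqref{HB}, there is $h\in L^2(\rr_-)$ with $\norm h\le C\delta^{\alpha/2}$ and $\norm{P_J(u_--h)}\le C\la^{1-\gamma}$. Apply \eqref{two} on $J$ to $\hat u_--\hat h$:
\[
\delta^{\alpha/4}-C\delta^{\alpha/2}\le|\hat u_-(z)-\hat h(z)|\le C\la^{(1-\gamma)\omega_J(z)} .
\]
For large $\gamma$ this fails as $\la\to\infty$, which proves the claim.

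Remove the resulting meager sets for all $J$ with rational endpoints. For the remaining $f$, the set $\WF(\LE f)$ meets $\Nc_J$ for every such $J$. It is closed and symmetric, so it contains $\Nc_{L_0\setminus I}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,B]
As before, it suffices to show that $Z(J,\gamma)$ is meager for large $\gamma$, when $J\subset\intt(D)$. Suppose that it is not. Extend $E$ complex linearly, and take $\eps<r/4$. By linearity, the bound from Step 1 holds near $0\in X_I$. By the closed graph theorem,
\begin{equation}\label{resid}
\norm{ER_Af-R_Af}_{H^{s+1/2+r}(A)}\le C\norm f_{H^s},\qquad f\in H^s(D).
\end{equation}

Choose $\eta>0$ and $z\in\cc_+$, independently of $\gamma$, so that $\omega=\omega_J(z)$ satisfies
\[
(k+r)(1-\omega+\eta)<r/8,\qquad(k+1)(1-\omega)-r\omega/2<-r/4 .
\]
Apply Lemma \ref{lem:half}\,B on $J$, followed by the reflection $u(t)\mapsto\overline{u(-t)}$. This gives a unit vector $v\in\PW_J$ with
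\[
\norm{v_-}\le\la^{-k-r},\qquad|\hat v_+(\bar z)|\ge\la^{-r/8}.
\]
For $u\in\PW_{I\cup J}$ put $\phi(u)=\ip{ER_Af_u}{G_v}$. By \eqref{stable}, \eqref{Sigma} and \eqref{smalldata},
\[
|\phi(u)|\le C\la^{k+\eps}\norm{u_+}+C\la^{-\gamma}\norm u .
\]
Let $h\in L^2(\rr_+)$ be given by \eqref{HB}, so that $\norm h\le C\la^{k+1}$.

For $u\in\PW_I$, Step 1 and Lemma \ref{lem:lift} give $|\phi(u)|\le C\la^{\eps-\gamma}\norm u$. Hence $\norm{P_Ih}\le C\la^{1-\gamma}$, and \eqref{two} implies
\begin{equation}\label{hsmall}
|\hat h(\bar z)|\le C\la^{(1-\gamma)\omega_I(z)+k+1}.
\end{equation}

For $u\in\PW_J$, use \eqref{test} with $\delta_1=1$, $\delta_2=\la^{-k-r}$ and $b=s+1/2+r$, together with \eqref{resid}. With $h_0=\zeta_T^2v_+$, this gives $|\phi(u)-\ip u{h_0}|\le C\la^{2\eps-r}\norm u$. So $\norm{P_J(h-h_0)}\le C\la^{-r/2}$ if $\gamma\ge r$. By \eqref{two}, $|\hat h(\bar z)-\hat h_0(\bar z)|\le C\la^{-r/4}$. The difference $\hat h_0(\bar z)-\hat v_+(\bar z)$ is negligible. Therefore $|\hat h(\bar z)|\ge\frac12\la^{-r/8}$ for large $\la$. This contradicts \eqref{hsmall} when $\gamma$ is large.
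\end{proof}

\subsection{Proof of Theorem \ref{thm:law}\,B}\label{app:construct}

\emph{The method.} Choose intervals $I\Subset I_1\Subset I_2$ and $J\Subset J_1\Subset J_2$, with $I_2\cap J_2=\emptyset$, and a number $\gamma'$ with $\gamma<\gamma'<\kappa(I_2,J_2)k$. Let $\la_j=(1+\eta)^j$. Let $\phi_j(\tau)=\phi(\tau/\la_j)$, $j\ge1$, be smooth functions supported in $[\la_{j-1},\la_{j+1}]$ whose sum is $1$ for large $\tau$. Take $\eta$ so small that, for $\tau\in\supp\phi_j$, the intervals $(\tau/\la_j)I_1$ and $(\tau/\la_j)J_1$ stay in fixed compact subsets of the interiors of $I_2$ and $J_2$.

Let $K_j$ be the operator of Lemma \ref{lem:half}\,C for $I_2$ and $J_2$, with $M=\la_j^k$ and $\kappa'=\gamma'/k$, acting in the variable $\la_jt$. Put $\zeta_j(t)=\zeta(\la_j^{1-\eps}t)$. Let $\chi_0$ be a real cutoff in the chart, equal to $1$ near $\ell_0$. With $g$ extended by zero, define
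\[
\Kc g=\sum_j\phi_j(D_y)\,\zeta_jK_j(\zeta_jg),\qquad Eg=g+2\chi_0\re\Kc(\chi_0g).
\]
The correction is supported in $\{t\le0\}$, so $Eg=g$ on $\intt(A)$. We have $\norm{K_j}\le C\la_j^k$, and the $\phi_j$ have bounded overlap. By Plancherel's theorem in $y$, the map $E$ is bounded from $L^2(A)$ to $H^{-k}$. So $E$ loses $k$ derivatives.

\emph{Localization.} Let the singularities of $f$ normal to $L_0$ lie in $I$. Choose a cutoff $\chi_1$, equal to $1$ near $\ell_0$ and with small support, so that the Fourier transform of $G_1=\chi_1Rf$ decays rapidly outside $\{\nu\in\tau I_1\}$.

For large $j$, the function $\zeta_j(\chi_0-\chi_1)g$ vanishes in a fixed strip around $y=0$. The kernel of $\phi_j(D_y)$ is negligible, with all its derivatives, away from the diagonal. Hence, near $\ell_0$, the contribution of $(\chi_0-\chi_1)g$ to $Eg$ is a smooth function of $y$ with values in $L^2(dt)$. It has no singularities with $\tau\neq0$. It remains to study
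\[
F=(G_1)_++2\re\Kc\bigl((G_1)_+\bigr).
\]

\emph{The estimate.} Fix a large $\tau>0$, and let $h_\tau(t)$ be the Fourier transform of $G_1$ in $y$. The conjugate of $\Kc((G_1)_+)$ contains only negative frequencies in $y$. So the Fourier transform of $F$ in $y$ is
\[
\sum_j\phi_j(\tau)\Bigl[(1-\zeta_j^2)(h_\tau)_++\zeta_j\bigl((\zeta_jh_\tau)_++K_j(\zeta_jh_\tau)_+\bigr)\Bigr].
\]
Apply \eqref{slow} in the variable $\la_jt$ three times. First, the term $(1-\zeta_j^2)(h_\tau)_+$ is negligible on the frequencies $\tau J_1$. Second, $\zeta_jh_\tau$ has spectrum in $\la_jI_2$ up to a negligible error, so Lemma \ref{lem:half}\,C applies to it. Third, the outer factor $\zeta_j$ moves only a negligible amount from outside $\la_jJ_2$ into $\tau J_1$. We obtain
\begin{equation}\label{leak}
\norm{\hat F(\tau,\cdot)}_{L^2(\tau J_1)}\le C\tau^{-\gamma'}\sum_j\phi_j(\tau)\norm{\zeta_jh_\tau}_{L^2(dt)}+O(\tau^{-\infty}).
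\end{equation}
Since $G_1\in H^{s+1/2}$, it follows that $F$ is in $H^{s+1/2+\gamma'}$ on a conic neighborhood of $\Gamma_J$. As $F$ is real, the same holds on $-\Gamma_J$. Proposition \ref{prop:corr} completes the proof. For extension by zero, the same argument applies with $K_j=0$ and $\gamma'=0$.\qed

\subsection{Proof of Theorem \ref{thm:disk}}

The functions $ER_A\one_\Omega$ are bounded in $H^{\sigma-k}$. By Proposition \ref{prop:corr}, boundedness in $H^{1+\gamma}$ on $J$ is therefore equivalent to
\begin{equation}\label{diskbound}
\sup_{\Omega\in\Oc}\norm{QER_A\one_\Omega}_{H^{3/2+\gamma}}<\infty
\end{equation}
for some $Q$ of order zero that is microlocally the identity near $\pm\Gamma_J$.

\emph{Part A.} We first write $f_u$, for $u\in\PW_I$, as a superposition of disks. The given disks have centers $x-\rho_0\mathbf n$, $x\in I$, where $\mathbf n$ is one of $\pm\theta_0$. Convolution with the disk of radius $\rho$ acts on sinograms as the multiplier $b_\rho(|D_p|)$. By the asymptotics of the Bessel function $J_1$,
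\[
b_\rho(\omega)=e^{i\rho\omega}a_+(\rho,\omega)+e^{-i\rho\omega}a_-(\rho,\omega),\qquad\omega\ge1,
\]
where $a_\pm$ are symbols with leading terms $c_\pm\rho^{1/2}\omega^{-3/2}$ and $c_\pm\ne0$.

The $p$-frequencies of $G_u$ in the chart have size comparable to $\la$ and one sign, up to a negligible error. So $e^{\pm i\rho|D_p|}$ acts on $G_u$ as a translation in $p$. Choose the sign for which it carries $L_0$ to $L_0-\rho\mathbf n$. Let $\varphi\ge0$ be a nonzero cutoff supported close to $\rho_0$. Let $q$ be a symbol of order $3/2$, zero near the origin, with $q(\omega)\int\varphi(\rho)a_\mp(\rho,\omega)\,d\rho=1$ for large $\omega$. Define
\[
\mu(\cdot,\rho)=\varphi(\rho)\,\Bc\,e^{\pm i\rho|D_p|}q(|D_p|)G_u .
\]
Integration by parts in $\rho$ gives $q(\omega)\int\varphi(\rho)e^{\pm i\rho\omega}b_\rho(\omega)\,d\rho=1+O(\omega^{-\infty})$. Thus the superposition of all disks with density $\mu$ equals $\Bc G_u$ on bounded sets, up to a negligible error.

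By Proposition \ref{prop:corr}, $\mu(\cdot,\rho)$ is negligible away from $I-\rho\mathbf n$. We may therefore cut $\mu$ off to a compact subset of $\Oc$. Then
\[
f=\int_\Oc\mu(\Omega)\one_\Omega\,d\Omega
\]
differs from $f_u$ by a negligible function supported in $D$.

On frequencies comparable to $\la$, the operator $\Lambda e^{\pm i\rho|D_p|}q(|D_p|)$ is convolution in $p$ with a kernel of $L^1$ norm $O(\la^{5/2})$. Also $\norm{G_u}_{L^1}\le C\la^{\eps-1}$, and $R^*$ maps $L^1$ to $L^1_{\rm loc}$. Hence $\norm\mu_{L^1(\Oc)}\le C\la^{3/2+\eps}$.

Suppose now that \eqref{diskbound} holds, and put $F=ER_Af$. By linearity and continuity, $\norm{QF}_{H^{3/2+\gamma}}\le C\la^{3/2+\eps}$. So $|\ip F{G_v}|\le C\la^{\eps-\gamma}$ for $v\in\PW_J$. The function $F-G_u$ is negligible in every $H^b(A)$. By \eqref{stable} and \eqref{smalldata}, $\norm F_{H^{\sigma-k}}\le C\la^{\sigma+\eps}\delta_1$. Lemma \ref{lem:test} now gives \eqref{key} with $\alpha=1$ and $k'=k$. We showed in the proof of Theorem \ref{thm:law}\,A that this is impossible for $\gamma>\kappa k$.

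\emph{Part B.} The tangent lines of a disk form a curve in $Y$. It is transversal to $\bd(A)$ when the point of tangency is not $x_b$. So $L_\Omega$ exists and depends continuously on $\Omega$.

Fix $\gamma>0$. Suppose that, for a nonmeager set of disks, some covector normal to $L_\Omega$ is not in $\WF_{1+\gamma}(\LE\one_\Omega)$. The map $\Omega\mapsto\one_\Omega$ is continuous into $H^s$. Argue as in Step 1, with a countable base of symmetric open conic sets. We obtain a nonempty open set $\Oc'\subset\Oc$, an open conic set $V$, and an operator $Q$ that is microlocally the identity on $V$, with two properties. The bound \eqref{diskbound} holds on $\Oc'$, and for each $\Omega\in\Oc'$ the set $V$ contains a covector over the parameter of $L_\Omega$.

Choose one such disk and use $L_\Omega$ in place of $L_0$. Take a short segment $I$ around the point of tangency, and a disjoint segment $J$ with $\pm\Gamma_J\subset V$. Since $\kappa k=0$, this contradicts part A. Finally, let $\gamma\downarrow0$ along a sequence.

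\emph{Part C.} Use the method of Section \ref{app:construct}, with $\gamma<\gamma'$. If $k=0$, use extension by zero and $\gamma'=0$. For $\Oc$ small, one cutoff $\chi_1$ serves for all $\Omega\in\Oc$, and the estimates there are uniform. By transversality, $G_1$ is a smooth function times $(\pm(y-y_\Omega(t)))_+^{1/2}$, with $y_\Omega$ smooth. Hence $|h_\tau(t)|\le C\tau^{-3/2}$, and $\norm{\zeta_jh_\tau}\le C\tau^{-2+\eps/2}$ for $\tau\in\supp\phi_j$. If $\eps<2(\gamma'-\gamma)$, then \eqref{leak} implies \eqref{diskbound}.\qed

\subsection{Proof of Theorem \ref{thm:reduction}}

Let $1=\sum_{j\ge0}\Pi_j$ be a Littlewood--Paley decomposition on the flat cylinder $Y$, with real radial symbols. By mollification, choose real symmetric functions $\psi_j\in C_c^\infty(\intt(A)\cap\{|p|<3\})$ with $|\partial^\beta\psi_j|\le C_\beta2^{j|\beta|/2}$. Require that $\psi_j=1$ at the points with $|p|\le2$ whose distance from $\bd(A)$ exceeds $2^{-j/2}$ and which lie in $A$. Put
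\[
\Psi=\sum_j\psi_j\Pi_j\psi_j .
\]
Its amplitude is of class $S^0_{1,1/2}$. So $\Psi$ is bounded on every Sobolev space and does not increase wavefront sets \cite{Ho}.

The distribution $\Psi G$ depends only on the restriction of $G$ to $\intt(A)$. Therefore $ER_Af=\Psi Rf$ defines a linear method that loses no derivatives and fits the data to order $0$. Part A follows from Proposition \ref{prop:corr}.

Near a point of $\intt(A)$ with $|p|<2$, all but finitely many $\psi_j$ equal $1$. So $\Psi Rf-Rf$ is smooth there. For $|p|>1$, both $Rf$ and $\Psi Rf$ are smooth. Part B now follows from Proposition \ref{prop:corr}.\qed

\end{document}
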